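\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sumstar}{\mathop{{\sum}^*}\limits}

\begin{document}
\title[Distinct and simple zeros of Dirichlet $L$-functions]{A short proof of Wu's theorem on distinct and simple zeros of Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26, 11M06}
\keywords{simple zeros; distinct zeros; Dirichlet $L$-function; pair correlation.}

\begin{abstract}
Wu showed that at least 80.13\% of the zeros of the family of primitive Dirichlet $L$-functions at polylogarithmic height are distinct, and that at least 60.261\% are simple. We give a short proof from one trace inequality, one contour integral and the orthogonality of characters. It works for one modulus at a time and yields the proportions $5/6$ and $2/3$. Hence it also gives, unconditionally, the bounds that Wu obtained under the Generalized Riemann Hypothesis.
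\end{abstract}
\maketitle

\section{Introduction}
Let $\chi$ be a primitive character modulo $q$, and write $\rho=\beta+i\gamma$ for the zeros of $L(s,\chi)$ with $0<\beta<1$. Counted with multiplicity, the number of them with $|\gamma|\le T$ is
\begin{align}\label{count}
 N(T,\chi)=\frac T\pi\log\frac{qT}{2\pi e}+O(\log qT),\qquad T\ge3
\end{align}
(see \cite[Ch.~16]{Dav}). Among the zeros with $-T<\gamma\le T$, let $N_d(T,\chi)$ count the distinct ones, $N_s(T,\chi)$ the simple ones, and $N_{s,c}(T,\chi)$ the simple ones on the critical line. All zeros are expected to be simple.

For the Riemann zeta-function, Montgomery \cite{Mon} deduced from his pair correlation theorem that, under the Riemann Hypothesis, at least $2/3$ of the zeros are simple. Unconditional pair correlation formulas were given in \cite{MZ,Ary,BGST}. In 2026 the hypothesis was removed from the deduction as well, by an argument due to Claude and verified by Alp\"oge and Furman \cite{AF}, which applies a rank--trace inequality to a finite compression of Weil's Hermitian form. Lamzouri \cite{Lam} replaced the matrices by an inequality for exponentials in Hilbert space, and Ye \cite{Ye} gave a further proof in the language of operators. These results concern a fixed $L$-function as $T\to\infty$.

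When $T$ is only a power of $\log q$, one averages over a family. Fix a smooth function $\Psi\ge0$ with compact support in $(0,\infty)$, put
\[
 N(T,Q)=\sum_{q\le Q}\frac{\Psi(q/Q)}{\phi(q)}\sumstar_{\chi\,(\mathrm{mod}\ q)}N(T,\chi),
\]
where $*$ indicates primitive characters, and define $N_d(T,Q)$ and $N_s(T,Q)$ in the same way. Conrey, Iwaniec and Soundararajan \cite{CIS} combined Levinson's method with the Asymptotic Large Sieve to show that at least 58.65\% of these zeros are simple and on the critical line; Sono \cite{Sono} later reached 60.44\%. With the tools of \cite{CIS}, Wu \cite{Wu} proved that
\[
 N_d(T,Q)\ge0.8013\,N(T,Q),\qquad N_s(T,Q)\ge0.60261\,N(T,Q)
\]
for $(\log Q)^6\le T\le(\log Q)^A$ and large $Q$. Under the Generalized Riemann Hypothesis he obtained the constants $0.83216$ and $0.66433$. Under the same hypothesis, a proportion $11/12$ of simple zeros is known for a weighted count at bounded height \cite{CLLR}.

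The closest earlier work is that of Hua and Yang \cite{HY1,HY2}, who carried the method of \cite{AF} over to the characters of a prime modulus. (A related manuscript of Pr\"uzelius, which we have not seen, is reported in \cite{HY1}.) They compute two moments of a Gabor matrix built from Gevrey windows, and remove the zeros outside the range of heights by a trace-norm estimate. The paper \cite{HY1} also uses a zero-density theorem. For prime moduli it reaches much smaller heights than we do, with the slightly better constants $0.8362$ and $0.6725$.

Our aim is to prove Wu's theorems as simply as possible. Both are contained in the case $\varepsilon=10^{-3}$ of the following unconditional statement.

\begin{theorem}\label{thm1}
Let $\varepsilon>0$ and $A\ge6$. If $Q$ is large enough in terms of $\varepsilon$, $A$ and $\Psi$, and $(\log Q)^6\le T\le(\log Q)^A$, then
\[
 N_d(T,Q)\ge\Big(\frac56-\varepsilon\Big)N(T,Q),\qquad
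 N_s(T,Q)\ge\Big(\frac23-\varepsilon\Big)N(T,Q).
\]
\end{theorem}

The average over $q$ turns out to be unnecessary. Primitive characters exist exactly when $q\not\equiv2\pmod4$. For such $q$ we write $\phi^*(q)$ for their number and $\E$ for the mean over them.

\begin{theorem}\label{thm2}
Let $\varepsilon>0$. If $q\not\equiv2\pmod 4$ is large enough in terms of $\varepsilon$, and
\begin{align}\label{range}
 (\log q)^2\le T\le\exp\big(\sqrt{\log q}\,\big),
\end{align}
then
\[
 \E N_d(T,\chi)\ge\Big(\frac56-\varepsilon\Big)\E N(T,\chi),\qquad
 \E N_{s,c}(T,\chi)\ge\Big(\frac23-\varepsilon\Big)\E N(T,\chi).
\]
\end{theorem}

The strategy is that of \cite{Mon,AF,Lam}, and three observations make it short. First, the counting inequality follows by expanding a single square, with no discussion of inertia. Second, that proof allows complex weights on the zeros, so an entire weight can replace the Gevrey localization. Third, the term $\log q$ in the explicit formula can be treated as the coefficient at $n=1$ of the sum over primes, so that one use of orthogonality bounds the whole second moment. Only textbook facts are quoted in the proof.

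\section{Sketch of the proof}\label{sec2}
In this section we reduce Theorem \ref{thm2} to two estimates for an exponential sum over the zeros. Fix $0<\theta<1$, assume (\ref{range}), and put
\[
 \LL=\log q,\qquad X=q^\theta,\qquad Y=\theta\log X=\theta^2\LL,\qquad M=\frac{T\LL}\pi.
\]
Implied constants depend at most on $\theta$, and $o(1)$ refers to $q\to\infty$, uniformly in $T$ and $\chi$. By (\ref{count}), $N(T,\chi)=(1+o(1))M$. We use the norm
\[
 \|f\|^2=\frac2{Y^2}\int_0^Y(Y-u)|f(u)|^2\,du,
\]
which satisfies
\begin{align}\label{norm}
 \|1\|=1,\qquad \|f\|^2\le\frac2Y\int_0^Y|f(u)|^2\,du.
\end{align}

Write the zeros as $\rho=\frac12+iz$, so that $\operatorname{Re}z=\gamma$ and $|\im z|<\frac12$. Let $Z_\chi$ be the multiset of those $z$ with $-T<\gamma\le T$. Its real points correspond to the zeros on the critical line. By the functional equation, $\rho$ and $1-\bar\rho$ have the same multiplicity, so $Z_\chi$ is invariant under complex conjugation. Define, counting multiplicity,
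\[
 F_\chi(u)=\sum_{z\in Z_\chi}w(z)e^{izu},
\]
with a weight $w$ to be chosen below.

\begin{lemma}\label{lem3}
Suppose that $w(\bar z)=\overline{w(z)}$, and that $w(z)\le1$ for real $z$. Then
\begin{align*}
 N_{s,c}(T,\chi)&\ge4F_\chi(0)-\|F_\chi\|^2-2N(T,\chi),\\
 2N_d(T,\chi)&\ge4F_\chi(0)-\|F_\chi\|^2-N(T,\chi).
\end{align*}
\end{lemma}

This is a form of the rank--trace inequality of \cite{AF}, and for $w=1$ it is a case of \cite[Proposition 2.1]{Lam}. The two nested subspaces below are a variant of Lamzouri's. The operator, with $w=1$, appears in \cite[\S3]{Ye}, where a part of it is compared with a projection.

\begin{proof}
In $L^2([0,Y],dx/Y)$ let $e_z(x)=e^{izx}$, so that $\langle e_z,e_{\bar z}\rangle=1$ for every complex $z$. The finite rank operator
\[
 Bf=\sum_{z\in Z_\chi}w(z)\langle f,e_{\bar z}\rangle e_z
\]
has kernel $F_\chi(x-y)$. Since $F_\chi(-u)=\overline{F_\chi(u)}$, it is self-adjoint, and
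\[
 \tr B^2=\frac1{Y^2}\int_0^Y\!\!\int_0^Y|F_\chi(x-y)|^2\,dx\,dy=\|F_\chi\|^2.
\]
For an orthogonal projection $P$ we have
\[
 \tr PB=\sum_{z\in Z_\chi}w(z)\langle Pe_z,e_{\bar z}\rangle.
\]
Here $\langle Pe_z,e_{\bar z}\rangle=\langle e_z,Pe_{\bar z}\rangle$ equals $1$ as soon as the range of $P$ contains \emph{either one} of $e_z$ and $e_{\bar z}$.

Let $S_1$ be the set of simple real points of $Z_\chi$, and let $S_2$ be the set of its points that are real and multiple or have $\im z>0$. Their cardinalities $n_1,n_2$ satisfy
\begin{align}\label{n12}
 n_1=N_{s,c}(T,\chi),\quad n_1+n_2\le N_d(T,\chi),\quad n_1+2n_2\le N(T,\chi).
\end{align}
Let $P_1$ and $P_2$ be the orthogonal projections onto the spans of $\{e_z:z\in S_1\cup S_2\}$ and $\{e_z:z\in S_2\}$ respectively. Then $\tr P_1B=F_\chi(0)$. As $0\le\langle P_2e_z,e_z\rangle\le1$ for real $z$, we also have
\[
 \tr P_2B=F_\chi(0)-\sum_{z\in S_1}w(z)\big(1-\langle P_2e_z,e_z\rangle\big)\ge F_\chi(0)-n_1.
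\]
The ranges are nested, so $(P_1+P_2)^2=P_1+3P_2$, which has trace at most $n_1+4n_2$. Therefore
\[
 0\le\tr\big((B-P_1-P_2)^2\big)\le\|F_\chi\|^2-4F_\chi(0)+3n_1+4n_2.
\]
By (\ref{n12}), $3n_1+4n_2$ is at most $N_{s,c}(T,\chi)+2N(T,\chi)$, and also at most $2N_d(T,\chi)+N(T,\chi)$.
\end{proof}

We take for $w$ the indicator function of a slightly shortened interval, smoothed by a Gaussian:
\[
 w(z)=\frac1{\sqrt\pi}\int_{-H}^He^{-(z-t)^2}\,dt,\qquad H=T-\LL.
\]
This function is entire, $w(\bar z)=\overline{w(z)}$, and $0<w<1$ on the real line, so Lemma \ref{lem3} applies. Directly from the definition, for real $x$ and $y$,
\begin{align}\label{w}
 |w(x+iy)|\le e^{y^2}w(x),\qquad w(x)\le e^{-(|x|-H)^2}\ \text{ if }|x|\ge H.
\end{align}
Its Fourier transform is
\[
 k(v)=\frac1{2\pi}\int_{\mathbb R}w(t)e^{itv}\,dt=\frac{\sin Hv}{\pi v}\,e^{-v^2/4}.
\]
Since $|k|\le k(0)=H/\pi$ and $\int_{\mathbb R}v^{-2}\sin^2(Hv)\,dv=\pi H$, we have
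\begin{align}\label{k}
 |vk(v)|\le e^{-v^2/4},\qquad\int_{\mathbb R}k(v)^2\,dv\le\frac T\pi,\qquad\int_{\mathbb R}|v|k(v)^2\,dv\ll T.
\end{align}

It remains to evaluate $F_\chi(0)$ and to bound $\E\|F_\chi\|^2$. After recording a mean value inequality in section \ref{sec3}, we do the first in section \ref{sec4} and the second in section \ref{sec5}.

\section{A mean value result}\label{sec3}
The following standard consequence of orthogonality takes the place of the Asymptotic Large Sieve.

\begin{lemma}\label{lem4}
For $q\not\equiv2\pmod4$ we have, uniformly in the complex numbers $a_n$,
\[
 \E\Big|\sum_{n\le X}a_n\chi(n)\Big|^2\le(1+o(1))\sum_{n\le X}|a_n|^2.
\]
\end{lemma}

\begin{proof}
We may suppose that $a_n=0$ unless $(n,q)=1$. For $(mn,q)=1$, orthogonality and M\"obius inversion give
\[
 \sumstar_{\chi\,(\mathrm{mod}\ q)}\chi(m)\bar\chi(n)=\sum_{d\mid(q,\,m-n)}\phi(d)\mu(q/d).
\]
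On expanding the square, the terms $m=n$ contribute $\sum|a_n|^2$ to the mean. In the other terms use $2|a_ma_n|\le|a_m|^2+|a_n|^2$. Given $n\le X$ and $d$, at most $X/d$ other positive integers $m\le X$ are congruent to $n$ modulo $d$. So these terms contribute at most
\[
 \frac{\tau(q)X}{\phi^*(q)}\sum_{n\le X}|a_n|^2,
\]
where $\tau$ is the divisor function. The function $\phi^*$ is multiplicative, with $\phi^*(p)=p-2$ and $\phi^*(p^j)=p^j(1-1/p)^2$ for $j\ge2$. Thus $\phi^*(p^j)\ge p^j/4$ unless $p^j=2$, and so $\phi^*(q)\ge q/\tau(q)^2$. The fraction above is then at most $\tau(q)^3q^{\theta-1}=o(1)$.
\end{proof}

\section{Explicit formula for $F_\chi(u)$}\label{sec4}
Put $c_1=\LL$ and $c_n=-\Lambda(n)/\sqrt n$ for $n\ge2$, and write $k_n(u)=k(u-\log n)$. The next lemma is a smoothed version of Landau's formula for $\sum x^\rho$; compare \cite{MZ,Ary} and \cite[\S2]{Ye}.

\begin{lemma}\label{lem5}
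For $0\le u\le Y$ we have
\[
 F_\chi(u)=\sum_{n\le X}c_n\chi(n)k_n(u)+R_\chi(u),
\]
where $R_\chi(0)\ll T\log T$ and $\|R_\chi\|^2\ll T$.
\end{lemma}

\begin{proof}
Let $G(z)=\LL+\frac{L'}L(\frac12+iz,\chi)$. Apply the residue theorem to $G(z)w(z)e^{izu}$ in the strip $|\im z|\le1$. There are arbitrarily large heights $t$ of either sign at which $\frac{L'}L(\sigma+it,\chi)\ll\log^2(q|t|)$ for $-1\le\sigma\le2$ (see \cite[Ch.~19]{Dav}), so by (\ref{w}) the ends of the strip contribute nothing. A zero of multiplicity $m$ gives a pole of $G$ with residue $m/i$. Hence
\begin{align}\label{res}
 \sum_z w(z)e^{izu}=\frac1{2\pi}\bigg(\int_{\mathbb R-i}-\int_{\mathbb R+i}\bigg)G(z)w(z)e^{izu}\,dz,
\end{align}
where the sum is over all zeros of $L(\frac12+iz,\chi)$ in the strip, with multiplicity.

\emph{The sum over zeros.} The trivial zero $z=i/2$, present when $\chi$ is even, contributes $O(1)$. For the other zeros $|e^{izu}|\le q^{1/2}$, and by (\ref{count}) there are $O(\LL+j)$ of them with $T+j\le|\gamma|<T+j+1$. By (\ref{w}), those with $|\gamma|\ge T$ contribute
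\begin{align}\label{tail}
 \ll q^{1/2}\sum_{j\ge0}(\LL+j)e^{-(\LL+j)^2}\ll1.
\end{align}
So the left side of (\ref{res}) is $F_\chi(u)+O(1)$.

\emph{The lower line.} Here $s=\frac12+iz$ has real part $\frac32$, and $G(z)=\sum_{n\ge1}c_n\chi(n)n^{-iz}$ converges absolutely. We integrate term by term and move each integral to the real axis, which gives $\sum_{n\ge1}c_n\chi(n)k_n(u)$. If $n>X$, then $\log n-u\ge(1-\theta)\log n$. By (\ref{k}) these terms contribute
\[
 \ll\sum_{n>X}e^{-(1-\theta)^2(\log n)^2/4}\ll1.
\]

\emph{The upper line.} Here $z=t+i$ and $s=-\frac12+it$. With $a=(1-\chi(-1))/2$, the functional equation and Stirling's formula give
\begin{align*}
 G(t+i)&=\log\pi-\frac{L'}L(1-s,\bar\chi)-\frac12\frac{\Gamma'}\Gamma\Big(\frac{s+a}2\Big)-\frac12\frac{\Gamma'}\Gamma\Big(\frac{1-s+a}2\Big)\\
 &\ll\log(|t|+2),
\end{align*}
the term $\LL$ having cancelled. This line therefore contributes
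\[
 r(u)=-\frac{e^{-u}}{2\pi}\int_{\mathbb R}g(t)e^{itu}\,dt,
\]
where $g(t)=G(t+i)w(t+i)\ll w(t)\log(|t|+2)$. By (\ref{w}), $r(0)\ll\int|g|\ll T\log T$. By (\ref{norm}), Plancherel's theorem and (\ref{range}),
\[
 \|r\|^2\ll\frac1Y\int_{\mathbb R}|g(t)|^2\,dt\ll\frac{T\log^2T}{\LL}\le T.
\]
Since $R_\chi(u)=r(u)+O(1)$ on $[0,Y]$ and $\|1\|=1$, the lemma follows.
\end{proof}

Take $u=0$ in Lemma \ref{lem5}. By (\ref{k}), $|c_nk_n(0)|\le e^{-(\log n)^2/4}$ for $n\ge2$, so these terms contribute $O(1)$. Using (\ref{range}), we find for every primitive $\chi$ that
\begin{align}\label{first}
 F_\chi(0)=\frac{\LL(T-\LL)}\pi+O(T\log T)=(1+o(1))M.
\end{align}

\section{Upper bound for $\E\|F_\chi\|^2$}\label{sec5}
We apply Lemma \ref{lem4} with $a_n=c_nk_n(u)$ and integrate over $u$. This gives
\begin{align}\label{diag}
 \E\Big\|\sum_{n\le X}c_n\chi(n)k_n\Big\|^2\le(1+o(1))\sum_{n\le X}c_n^2\|k_n\|^2.
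\end{align}
As $k$ is even, (\ref{norm}) and (\ref{k}) show that
\[
 c_1^2\|k_1\|^2\le\frac{\LL^2T}{\pi Y}=\frac M{\theta^2}.
\]
For $2\le n\le X$ we use $Y-u\le\log(X/n)+|u-\log n|$ and extend the integral to $\mathbb R$. By (\ref{k}),
\[
 \|k_n\|^2\le\frac{2T}{\pi Y^2}\Big(\log\frac Xn+O(1)\Big).
\]
Mertens' theorem gives $\sum_{n\le x}\Lambda(n)^2/n=\frac12\log^2x+O(\log 2x)$. Integrating this against $dx/x$ over $[1,X]$, we get
\[
 \sum_{2\le n\le X}c_n^2\|k_n\|^2\le\frac{2T}{\pi Y^2}\Big(\frac{\log^3X}6+O(\LL^2)\Big)=\frac M{3\theta}+O(T).
\]
We insert these bounds in (\ref{diag}). Since $\|R_\chi\|^2\ll T=o(M)$, Lemma \ref{lem5} and the triangle inequality for $(\E\|\cdot\|^2)^{1/2}$ yield
\begin{align}\label{second}
 \E\|F_\chi\|^2\le\big(C(\theta)+o(1)\big)M,\qquad C(\theta)=\frac1{\theta^2}+\frac1{3\theta}.
\end{align}

\section{Completion of the proof}
Average Lemma \ref{lem3} over the primitive characters modulo $q$. By (\ref{first}), (\ref{second}) and $N(T,\chi)=(1+o(1))M$,
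\begin{align*}
 \E N_{s,c}(T,\chi)&\ge\big(2-C(\theta)-o(1)\big)\E N(T,\chi),\\
 \E N_d(T,\chi)&\ge\tfrac12\big(3-C(\theta)-o(1)\big)\E N(T,\chi).
\end{align*}
Since $C(\theta)\to\frac43$ as $\theta\to1$, we may fix $\theta$ with $C(\theta)<\frac43+\frac\varepsilon2$. This proves Theorem \ref{thm2}.

Now let $Q$ and $T$ be as in Theorem \ref{thm1}. Every modulus that contributes satisfies $q\not\equiv2\pmod4$ and $cQ\le q\le Q$, where $c>0$ depends only on $\Psi$. For large $Q$ all these moduli satisfy
\[
 (\log q)^2\le(\log Q)^6\le T\le(\log Q)^A\le\exp\big(\sqrt{\log q}\,\big),
\]
so Theorem \ref{thm2} applies to each of them. Multiply its two inequalities by $\Psi(q/Q)\phi^*(q)/\phi(q)\ge0$, sum over $q\le Q$, and use $N_s(T,\chi)\ge N_{s,c}(T,\chi)$. This proves Theorem \ref{thm1}.

\medskip
{\bf Remark.} With a sharp cutoff at height $T$, as in \cite{Ye}, the usual bound for the ends of the contour is a power of $e^Y$. That is acceptable for a fixed $L$-function, where $e^Y<T$, but here it is a power of $q$ and far exceeds the main term. The weight replaces this error by (\ref{tail}). It takes complex values at zeros off the critical line, which is harmless because Lemma \ref{lem3} asks nothing of $w$ there except symmetry.

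\begin{thebibliography}{99}
\bibitem{AF} L. Alp\"oge and R. Furman, \emph{More than two thirds of the zeta zeros are simple and on the critical line}, arXiv:2608.13637.
\bibitem{Ary} F. Aryan, \emph{On an extension of the Landau--Gonek formula}, J. Number Theory \textbf{233} (2022), 389--404.
\bibitem{BGST} S. A. C. Baluyot, D. A. Goldston, A. I. Suriajaya and C. L. Turnage-Butterbaugh, \emph{An unconditional Montgomery theorem for pair correlation of zeros of the Riemann zeta-function}, Acta Arith. \textbf{214} (2024), 357--376.
\bibitem{CLLR} V. Chandee, Y. Lee, S.-C. Liu and M. Radziwi\l\l, \emph{Simple zeros of primitive Dirichlet $L$-functions and the asymptotic large sieve}, Q. J. Math. \textbf{65} (2014), 63--87.
\bibitem{CIS} J. B. Conrey, H. Iwaniec and K. Soundararajan, \emph{Critical zeros of Dirichlet $L$-functions}, J. Reine Angew. Math. \textbf{681} (2013), 175--198.
\bibitem{Dav} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.
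\bibitem{HY1} Z. Hua and X. Yang, \emph{Simple and distinct zeros in a prime-modulus Dirichlet family from near-microscopic to polylogarithmic heights}, arXiv:2608.16034.
\bibitem{HY2} Z. Hua and X. Yang, \emph{Gevrey localization for simple and distinct zeros in a prime-modulus Dirichlet family}, arXiv:2609.27808.
\bibitem{Lam} Y. Lamzouri, \emph{A new proof that more than $2/3$ of the zeros of the Riemann zeta function are simple and on the critical line}, arXiv:2609.02882.
\bibitem{Mon} H. L. Montgomery, \emph{The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. \textbf{24}, Amer. Math. Soc., 1973, 181--193.
\bibitem{MZ} M. R. Murty and A. Zaharescu, \emph{Explicit formulas for the pair correlation of zeros of functions in the Selberg class}, Forum Math. \textbf{14} (2002), 65--83.
\bibitem{Sono} K. Sono, \emph{Zeros of Dirichlet $L$-functions on the critical line}, arXiv:2105.07422.
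\bibitem{Wu} X. Wu, \emph{Distinct zeros and simple zeros of Dirichlet $L$-functions}, arXiv:1206.1679.
\bibitem{Ye} Z. Ye, \emph{Zeros of the Riemann zeta function on the critical line via Bombieri and Murty--Zaharescu}, arXiv:2611.31915.
\end{thebibliography}

\end{document}
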